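# A short proof of the Voronoï summation formula for the Liouville function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorge and Dixit proved a Voronoï summation formula for the Liouville function using the Vinogradov–Korobov zero-free region and a theorem of Ramachandra and Sankaranarayanan on $1/\zeta$. We give a short proof that uses neither. It needs only textbook facts about $\zeta$, and it allows the Mellin transform of the test function to have a pole of any order at the origin. The method also gives their formulas for $\mu(n)$ and $d^2(n)$.

## 1. The theorem

Write $s=\sigma+it$, and let $\int_{(a)}$ denote integration up the line $\sigma=a$. Let $\rho=\beta+i\gamma$ denote a non-trivial zero of $\zeta$. Let $\lambda$ be the Liouville function, and put $c(n)=\sum_{m^2k=n}m\mu(k)$. For $\sigma>1$ we have the absolutely convergent series
$$
\sum_{n\ge1}\frac{\lambda(n)}{n^s}=\frac{\zeta(2s)}{\zeta(s)},\qquad \sum_{n\ge1}\frac{c(n)}{n^s}=\frac{\zeta(2s-1)}{\zeta(s)}.
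$$

Throughout, $\Phi$ is holomorphic in $-1<\sigma<2$ except for a possible pole, of any order, at $s=0$. We assume that for some $\delta>0$,
$$
\Phi(s)\ll |t|^{-1-\delta}\qquad(|t|\ge1),
$$
uniformly on closed substrips. Put
$$
\phi(x)=\frac1{2\pi i}\int_{(a)}\Phi(s)x^{-s}\,ds\qquad(x>0,\ 0<a<2).
$$
This does not depend on $a$, so $\phi(x)\ll_a x^{-a}$ for each such $a$. By Mellin inversion, $\Phi(s)=\int_0^\infty\phi(x)x^{s-1}dx$ for $0<\sigma<2$, and this integral converges absolutely.

**Theorem 1.** *There is a sequence $T_j\to\infty$, independent of $\Phi$, such that*
$$
\begin{aligned}
\sum_{n\ge1}\lambda(n)\phi(n)={}&\frac1{2\zeta(\frac12)}\int_0^\infty\frac{\phi(x)}{\sqrt x}\,dx+\lim_{j\to\infty}\sum_{|\gamma|<T_j}\operatorname*{Res}_{s=\rho}\frac{\zeta(2s)}{\zeta(s)}\Phi(s)\\
&+\sqrt2\sum_{n\ge1}\frac{c(n)}{\sqrt n}\int_0^\infty\frac{\phi(x)}{\sqrt x}\sin\Big(\frac{\pi nx}2+\frac\pi4\Big)dx.
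\end{aligned}
$$
*In particular, the limit exists and the last series converges.*

Sums of residues run over distinct zeros. At a simple zero the residue is
$$
\frac{\zeta(2\rho)}{\zeta'(\rho)}\int_0^\infty\phi(x)x^{\rho-1}dx .
$$
Thus Theorem 1 contains the main theorem of Chorge and Dixit [CD, Theorem 2.1], which assumes that the zeros are simple and that the pole has order at most two.

### Previous work

The coefficients $c(n)$ already occur in Fawaz's explicit formula for $\sum_{n\le x}\lambda(n)$ [F]; see also [H, §4]. For general test functions, the only earlier proof I know is the one in [CD]. It begins with the usual contour shift, as ours does, and then has three main parts.

1. The horizontal integrals are controlled by a theorem of Ramachandra and Sankaranarayanan ([RS, Theorem 2], as stated in [I, Lemma 1]). For large $T$, it gives $t\in[T,T+T^{1/3}]$ with $|\zeta(\sigma+it)|^{-1}\le\exp(C(\log\log T)^2)$ for all $\frac12\le\sigma\le2$.
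2. The series $\sum c(n)/n$ and $\sum c(n)(\log n)/n$ are evaluated by two applications of Perron's formula in the Vinogradov–Korobov region, which is described there as indispensable. Their values are combined with Laurent expansions to check that the terms arising at $s=0$ cancel.
3. The sine kernel is obtained from Parseval's formula and further contour shifts.

### What is new

We replace these parts by three short lemmas, each proved in full.

1. The weak bound $|\zeta(\sigma+iT_j)|^{-1}\le T_j^{\sigma/2+o(1)}$ suffices. It follows by averaging the Hadamard product.
2. No series has to be evaluated, because the terms at $s=0$ match by the functional equation. Only convergence is needed. It follows from the classical prime number theorem by Dirichlet's hyperbola method, so the Vinogradov–Korobov region is unnecessary.
3. The kernel comes directly from Euler's integral for $\Gamma$.

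The order of the pole at $0$ plays no role in this argument. The extension to poles of any order was anticipated, but not proved, in [CD, Remark 1].

### Facts used

Besides standard properties of $\Gamma$, the proof uses only the following.

**(A) The functional equation** [T, §§2.1, 5.1]. We have $\zeta(s)=\chi(s)\zeta(1-s)$, where $\chi(s)=2^s\pi^{s-1}\sin(\pi s/2)\Gamma(1-s)$. By convexity, for fixed $\eta>0$ we have $\zeta(s)\ll|t|^{1/2+\eta}$ when $\sigma\ge-\eta$ and $|t|\ge1$.

**(B) The Hadamard product** [D, Ch. 12]. With zeros counted by multiplicity and conjugate zeros paired,
$$
\xi(s):=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(0)\prod_\rho(1-s/\rho).
$$
Here $0<\beta<1$ and $\gamma\ne0$.

**(C) The number of zeros** [T, Theorem 9.4]. Counted by multiplicity, the number of zeros with $0<\gamma\le T$ is asymptotic to $\frac T{2\pi}\log T$. In particular, $\sum_\rho\gamma^{-2}<\infty$.

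**(D) The classical prime number theorem** [MV, §6.2]. For each fixed $A>0$ and all $x\ge2$,
$$
M(x):=\sum_{k\le x}\mu(k)\ll\frac x{(\log x)^A},\qquad\sum_{k\le x}\frac{\mu(k)}k\ll\frac1{(\log x)^A}.
$$

## 2. Three lemmas

Put
$$
F(s)=\frac{\zeta(2s)}{\zeta(s)},\qquad D(s)=\frac{\zeta(1-2s)}{\zeta(1-s)},\qquad D_N(s)=\sum_{n\le N}c(n)n^{s-1}.
$$
Then $D_N\to D$ uniformly on every vertical line in $\sigma<0$. Also, $D$ is holomorphic at $0$, where the two simple poles cancel. By (A) and the duplication formula,
$$
F=KD,\qquad K(s):=\frac{\chi(2s)}{\chi(s)}=\frac2{\sqrt\pi}\Big(\frac\pi2\Big)^s\,\Gamma\big(\tfrac12-s\big)\cos\frac{\pi s}2. \tag{1}
$$
The function $K$ is holomorphic for $\sigma<\frac12$. By Stirling's formula, $K(s)\ll(1+|t|)^{-\sigma}$ for $|\sigma|\le\frac14$.

**Lemma 1.** *There is a sequence $T_j\to\infty$ such that, uniformly for $-1\le\sigma\le3$,*
$$
|\zeta(\sigma\pm iT_j)|^{-1}\le T_j^{\sigma/2+o(1)}.
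$$

*Proof.* Counting zeros by multiplicity, put
$$
h(u)=\tfrac12\log(1+4/u^2),\qquad H(t)=\sum_\rho h(t-\gamma).
$$
Let $t\ge2$ not be the ordinate of a zero. We have $|2+it-\rho|^2\le4+(t-\gamma)^2$ and $|\sigma+it-\rho|\ge|t-\gamma|$. Hence (B) gives
$$
|\xi(2+it)|\le e^{H(t)}|\xi(\sigma+it)|.
$$
By Stirling's formula, $|\xi(\sigma+it)|\asymp t^{(\sigma+3)/2}e^{-\pi t/4}|\zeta(\sigma+it)|$. Since $|\zeta(2+it)|\gg1$, we obtain
$$
|\zeta(\sigma\pm it)|^{-1}\ll t^{\sigma/2-1}e^{H(t)}\qquad(-1\le\sigma\le3).
$$
It therefore suffices to show that $\liminf_{t\to\infty}H(t)/\log t\le1$.

Note that $0\le h(u)\le2/u^2$ and $\int_{\mathbb R}h=2\pi$. Fix $0<\eta<1$. By (C), there are $(1+2\eta+o(1))\frac T{2\pi}\log T$ zeros with $(1-\eta)T<\gamma\le(2+\eta)T$. Each contributes at most $2\pi$ to $\int_T^{2T}H$. All other zeros satisfy $|t-\gamma|\ge\eta|\gamma|/3$ for $t\in[T,2T]$, so together they contribute $O_\eta(1)$ to $H(t)$. Thus
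$$
\frac1T\int_T^{2T}H(t)\,dt\le(1+2\eta+o(1))\log T.
$$
Since $\eta$ is arbitrary, the lemma follows. ∎

Averaging over $t$ is the classical way to prove Valiron's bound $|\zeta|^{-1}\le t^{A}$ at suitable heights, with $A$ unspecified [T, Theorem 9.7]. The comparison of two values of $\xi$ through $\log(1+4/u^2)$ was used by Chandee and Soundararajan [CS], under the Riemann hypothesis, for upper bounds on $\zeta$. Lemma 1 combines the two ideas to get an explicit exponent unconditionally.

**Lemma 2.** *For every integer $r\ge0$, we have $D_N^{(r)}(0)\to D^{(r)}(0)$ as $N\to\infty$.*

*Proof.* Let $x\ge4$. Split the pairs $(m,k)$ with $m^2k\le x$ according to whether $k\le\sqrt x$:
$$
\sum_{n\le x}c(n)=\sum_{k\le\sqrt x}\mu(k)\Big(\frac x{2k}+O\big(\sqrt{x/k}\,\big)\Big)+\sum_{m\le x^{1/4}}m\Big(M\Big(\frac x{m^2}\Big)-M(\sqrt x)\Big).
$$
By (D), the first sum is $\ll x(\log x)^{-A}+x^{3/4}$, and the second is $\ll x(\log x)^{-A}\sum_{m\le x}1/m$. Taking $A=r+3$ gives
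$$
\sum_{n\le x}c(n)\ll x(\log x)^{-r-2}.
$$

Now let $s$ be real, with $-1\le s<0$. Uniformly in $s$, the function $x^{s-1}(\log x)^r$ is $O(x^{-1}(\log x)^r)$, and its derivative in $x$ is $O(x^{-2}(\log x)^r)$. Partial summation therefore gives
$$
D^{(r)}(s)-D_N^{(r)}(s)=\sum_{n>N}c(n)n^{s-1}(\log n)^r\ll_r\frac1{\log N}\qquad(N\ge4),
$$
again uniformly in $s$. Let $s\to0^-$. ∎

**Lemma 3.** *For $0<\tau<\frac12$ and $n\ge1$,*
$$
V(n):=\sqrt{\frac2n}\int_0^\infty\frac{\phi(x)}{\sqrt x}\sin\Big(\frac{\pi nx}2+\frac\pi4\Big)dx=\frac1{2\pi i}\int_{(\tau)}K(s)n^{s-1}\Phi(s)\,ds.
$$

*Proof.* For $\operatorname{Re}z>0$, the definition of $\phi$, Fubini's theorem and Euler's integral give
$$
\sqrt z\int_0^\infty\frac{\phi(x)}{\sqrt x}e^{-zx}dx=\frac1{2\pi i}\int_{(\tau)}\Gamma\big(\tfrac12-s\big)z^s\Phi(s)\,ds,
$$
with principal branches. Both sides are continuous on $\{\operatorname{Re}z\ge0,\ z\ne0\}$ by dominated convergence. Indeed, $\phi(x)/\sqrt x$ is integrable, and Stirling's formula gives $\Gamma(\frac12-s)z^s\ll|z|^\tau$ for $\sigma=\tau$ and $|\arg z|\le\pi/2$.

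Average the identity over the two points $z=\pm i\pi n/2$, and multiply by $2/(n\sqrt\pi)$. ∎

## 3. Proof of Theorem 1

Fix $0<\tau<\min(\delta/5,1/4)$, and take $T_j$ from Lemma 1.

**Step 1: the sum over $\lambda(n)$.** By absolute convergence,
$$
\sum_{n\ge1}\lambda(n)\phi(n)=\frac1{2\pi i}\int_{(1+\tau)}F\Phi\,ds.
$$
Apply the residue theorem to the rectangle $-\tau\le\sigma\le1+\tau$, $|t|\le T_j$. On its horizontal sides, (A) and Lemma 1 give
$$
F\Phi\ll T_j^{1/2+2\tau}\cdot T_j^{(1+\tau)/2+o(1)}\cdot T_j^{-1-\delta}=T_j^{5\tau/2-\delta+o(1)}\to0.
$$
On the line $\sigma=-\tau$, (1) gives $F\Phi\ll(1+|t|)^{\tau-1-\delta}$, which is integrable. The only possible poles inside are $\frac12$, the zeros $\rho$, and $0$. Hence the following limit exists, and
$$
\sum_{n\ge1}\lambda(n)\phi(n)=\frac{\Phi(\frac12)}{2\zeta(\frac12)}+\lim_{j\to\infty}\sum_{|\gamma|<T_j}\operatorname*{Res}_{s=\rho}F\Phi+\bigg[\operatorname*{Res}_{s=0}F\Phi+\frac1{2\pi i}\int_{(-\tau)}F\Phi\,ds\bigg]. \tag{2}
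$$

**Step 2: the sum over $c(n)$.** Apply Lemma 3 to a finite sum, and move the line from $\sigma=\tau$ to $\sigma=-\tau$:
$$
\sum_{n\le N}c(n)V(n)=\frac1{2\pi i}\int_{(\tau)}KD_N\Phi\,ds=\operatorname*{Res}_{s=0}KD_N\Phi+\frac1{2\pi i}\int_{(-\tau)}KD_N\Phi\,ds.
$$
The shift is allowed because $D_N$ is bounded in this strip and $K\Phi\ll|t|^{\tau-1-\delta}$ there for $|t|\ge1$.

Let $N\to\infty$. The residue is a fixed finite linear combination of the numbers $D_N^{(r)}(0)$. By Lemma 2, it tends to the residue of $KD\Phi$. On the line $\sigma=-\tau$, $D_N\to D$ uniformly and $K\Phi$ is integrable, so the last integral tends to that of $KD\Phi$.

Since $KD=F$, the series $\sum c(n)V(n)$ converges to the bracket in (2). This proves the theorem. ∎

**Remark.** We have $D(s)=\frac12-\frac12\gamma_0s+O(s^2)$, where $\gamma_0$ is Euler's constant. So the cases $r=0,1$ of Lemma 2 also give
$$
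\sum_{n\ge1}\frac{c(n)}n=\frac12,\qquad\sum_{n\ge1}\frac{c(n)\log n}n=-\frac{\gamma_0}2.
$$
These are Theorems 4.1 and 4.2 of [CD].

## 4. The companion formulas

This section is not needed for Theorem 1. It shows that the same method gives the other two Voronoï formulas of [CD], namely Theorems 2.9 and 2.8 there.

Define $b(n)$ by $\sum b(n)n^{-s}=\zeta^4(s)/\zeta(2s-1)$. This series converges absolutely for $\sigma>1$. With $K_0$ and $Y_0$ the usual Bessel functions, put
$$
B(x)=\frac2\pi K_0(4\sqrt x)-Y_0(4\sqrt x),\qquad P(u)=\operatorname*{Res}_{s=1}\frac{\zeta^4(s)}{\zeta(2s)}e^{(s-1)u}.
$$
The coefficients of the cubic $P$ are the constants $A_0,\dots,A_3$ of [CD].

**Theorem 2.** (a) *Suppose that $\Phi$ has at most a simple pole at $0$, with residue $\kappa$. Then*
$$
\sum_{n\ge1}\mu(n)\phi(n)=-2\kappa+\lim_{j\to\infty}\sum_{|\gamma|<T_j}\operatorname*{Res}_{s=\rho}\frac{\Phi(s)}{\zeta(s)}-4\sum_{n\ge1}\frac{\mu(n)}n\int_0^\infty(\phi(x)-\kappa)\sin^2\Big(\frac\pi{nx}\Big)\frac{dx}x.
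$$

(b) *Suppose that $\Phi$ has no pole and satisfies the stronger bound $\Phi(s)\ll|t|^{-3-\delta}$. Then*
$$
\sum_{n\ge1}d^2(n)\phi(n)=\int_0^\infty P(\log x)\phi(x)\,dx+\lim_{j\to\infty}\sum_{|\gamma|<T_j}\operatorname*{Res}_{s=\rho/2}\frac{\zeta^4(s)\Phi(s)}{\zeta(2s)}+\frac4{\pi^2}\sum_{n\ge1}\frac{b(n)}nW(n),
$$
*where*
$$
W(n)=\int_0^\infty\!\!\int_0^\infty B(x)B(y)\int_0^\infty\frac{\phi(z)}z\cos\Big(\frac{2\sqrt{xy}}{\pi\sqrt{nz}}\Big)dz\,dx\,dy.
$$

*Proof.* Keep $\tau$ as in §3, and recall that $1/\chi(s)=\chi(1-s)=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)$.

(a) Step 1, with $1/\zeta$ in place of $F$, gives the first two terms plus $\frac1{2\pi i}\int_{(-\tau)}\Phi/\zeta\,ds$. On that line, $1/\zeta(s)=\chi(1-s)\sum\mu(n)n^{s-1}$.

For $-2<\sigma<0$ we have the absolutely convergent integral $\int_0^\infty u^{s-1}(\cos u-1)\,du=\Gamma(s)\cos(\pi s/2)$. Substituting $u=2\pi/(nx)$ gives
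$$
\chi(1-s)n^s=-4\int_0^\infty x^{-s}\sin^2\Big(\frac\pi{nx}\Big)\frac{dx}x.
$$
Since $\frac1{2\pi i}\int_{(-\tau)}\Phi(s)x^{-s}ds=\phi(x)-\kappa$, Fubini's theorem completes the proof of (a).

(b) Carry out Step 1 with $\zeta^4(s)/\zeta(2s)$ in place of $F$, at heights $\pm T_j/2$. On the horizontal sides the integrand is
$$
\ll T_j^{(2+4\tau)+(1+\tau)-3-\delta+o(1)}\to0.
$$
The poles at $1$ and at the points $\rho/2$ give the first two terms.

On $\sigma=-\tau$ we have
$$
\frac{\zeta^4(s)}{\zeta(2s)}=G(s)\sum_{n\ge1}b(n)n^{s-1},\qquad G(s)=\chi(s)^4\chi(1-2s).
$$
The function $G$ is holomorphic and $O(1+t^2)$ for $-\tau\le\sigma\le\frac78$. So we may integrate termwise and move each integral to $\sigma=\frac78$. It remains to prove that
$$
W(n)=\frac{\pi^2}4\cdot\frac1{2\pi i}\int_{(7/8)}G(s)n^s\Phi(s)\,ds. \tag{3}
$$

For $\operatorname{Re}w>0$, Fubini's theorem and Euler's integral give
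$$
\int_0^\infty\frac{\phi(z)}ze^{-w/\sqrt z}dz=\frac1{2\pi i}\int_{(7/8)}2\Gamma(2s)w^{-2s}\Phi(s)\,ds.
$$
Since $\Phi$ has no pole, $\phi(z)\ll\min(z^{1/2},z^{-1/2})$. Also, $\Gamma(2s)w^{-2s}\ll|w|^{-7/4}(1+|t|)^{5/4}$ on this line. As in Lemma 3, the identity therefore extends to non-zero imaginary $w$. Averaging over $w=\pm2i\sqrt{xy}/(\pi\sqrt n)$ shows that the inner integral in $W(n)$ equals
$$
\frac1{2\pi i}\int_{(7/8)}\chi(1-2s)\Big(\frac{\pi^4n}{xy}\Big)^s\Phi(s)\,ds. \tag{4}
$$

Finally, for $0<\operatorname{Re}v<\frac14$ we have the standard, absolutely convergent Mellin transforms [O]
$$
\int_0^\infty K_0(4\sqrt x)x^{v-1}dx=\frac{\Gamma(v)^2}{2\cdot4^v},\qquad\int_0^\infty Y_0(4\sqrt x)x^{v-1}dx=-\frac{\Gamma(v)^2\cos\pi v}{\pi\,4^v}.
$$
Taking $v=1-s$ gives $\int_0^\infty B(x)x^{-s}dx=\frac12\pi^{1-2s}\chi(s)^2$ on $\sigma=\frac78$. Multiply (4) by $B(x)B(y)$ and integrate over $x$ and $y$. Fubini's theorem gives (3). ∎
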